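\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\swapnumbers
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\numberwithin{equation}{subsection}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\hh}{\mathfrak h}
\newcommand{\Sp}{\mathbf{Sp}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\tp}{{}^t\!}
\newcommand{\Xbar}{\overline X_{\RR}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Real points of compactified Siegel modular varieties]{Real points of compactified Siegel modular varieties of arbitrary level}
\author{Claude}
\date{Autonomous unpublished manuscript}

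\begin{abstract}
The real points of the Siegel modular variety of genus $n$ and level $N$ are shown to be dense in the real points of its Baily-Borel compactification if and only if $n=1$, or $N$ is a prime power or twice a prime power. This answers a question of Goresky and Tai. For every $N\ge3$ the connected components are determined for the moduli space of real abelian varieties with level $N$ structure, for its closure, and for the real loci of the Baily-Borel compactification and of every smooth compactification.
\end{abstract}
\maketitle

\section{Introduction}
Write $\hh_n$ for the Siegel space of rank $n$ and $\Gamma(N)\subset\Sp(2n,\ZZ)$ for the principal congruence subgroup of level $N$. The quotient $X=\Gamma(N)\backslash\hh_n$ and its Baily-Borel compactification $V$ have models over $\QQ$ for which complex conjugation is induced by $\tau(Z)=-\overline Z$ \cite{Shimura}. Let $C_n$ be the cone of positive definite real symmetric matrices, let $\Gamma_\ell(N)\subset\GL(n,\ZZ)$ be the principal congruence subgroup, and put $Z(N)=\Gamma_\ell(N)\backslash C_n$. For $N$ divisible by $4$, Goresky and Tai \cite{GT} proved that the real locus $X_\RR$ is the moduli space of real principally polarized abelian varieties with level $N$ structure, and that it is a finite union of copies of $Z(N)$.

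Their theorem leaves three questions. (a) How many components does $X_\RR$ have, at an arbitrary level? (b) Does the theorem extend to the boundary, in the sense that the closure $\Xbar$ of the moduli space is the whole real locus $V_\RR$? (c) Which components are joined at the boundary? Question (b) is raised in \cite{GT}. It is answered there affirmatively for $N=2^k\ge4$, and along the strata of corank one for all $N=4m$. A negative answer is suspected for the other multiples of $4$ when $n\ge2$.

This paper answers the three questions for every $n$ and every $N\ge3$. The answer to (a) is Theorem \ref{thm-interior}. The answer to (b), which is valid also for $N\le2$, is
\[ V_\RR=\Xbar\iff n=1,\text{ or } N=p^k,\text{ or } N=2p^k\quad(p\text{ prime},\ k\ge0). \]
So the suspicion of \cite{GT} is correct for multiples of $4$. More precisely, we construct a locally constant function $\delta$ on $V_\RR$, the defect, whose zero set is $\Xbar$, and we find its range and the dimension of each fiber (Theorem \ref{thm-defect}). In particular $\Xbar$ is always a union of connected components of $V_\RR$.

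The answer to (c) involves the group
\[ U_N=\begin{cases}(\ZZ/N)^\times/\langle-1\rangle&\text{if $N$ is even,}\\
(\ZZ/N)^\times/\langle-1,2\rangle&\text{if $N$ is odd.}\end{cases}\]
The real components of any smooth compactification of $X$ are indexed by $U_N$ (Theorem \ref{thm-smooth}). For $n\ge2$ the components of $\Xbar$ are indexed by $U_N/U_N^2$, and Theorem \ref{thm-components} also lists all the other components of $V_\RR$. For example, if $n=2$ and $N=12$ then $X_\RR$ consists of $128$ copies of $Z(12)$, its closure has two components, and $V_\RR$ contains $32$ further isolated points.

The obstruction in (b) is a disagreement between signatures at different primes. Theorem \ref{thm-hasse} gives a local-global criterion of this kind for every torsion-free congruence subgroup. In \S\ref{sec-other} we use it to settle (b) for the other real structures on $X$ that parametrize real abelian varieties. We do not count components for those structures.

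The indexing of real components by nonabelian cohomology goes back to Shimura \cite{Shimura2} and Rohlfs \cite{Rohlfs}. It is carried out for Siegel varieties of general level in \cite[\S2]{GT2}, and the moduli argument of \cite{GT} works for all $N\ge3$. Thus Theorem \ref{thm-interior} adds only the explicit enumeration. For $n=1$ the real components of compactified modular curves are known, and the group $(\ZZ/N)^\times/\langle-1,2\rangle$ appears in the work of Snowden \cite{Snowden}; see also \cite{Jaffee}. Our main results concern the boundary for $n\ge2$.

\section{Symplectic group}
\subsection{}\label{subsec-reflections}
Let $\Lambda=\ZZ^{2n}$ have symplectic basis $e_i,f_i$, with $\langle e_i,f_i\rangle=1$. For $v\in\Lambda$ let $T_v(z)=z+\langle v,z\rangle v$. A matrix is \emph{antisymplectic} if it reverses the sign of the form. It then acts on $\hh_n$ by $Z\mapsto(A\overline Z+B)(C\overline Z+D)^{-1}$. We call an antisymplectic involution a \emph{reflection}. If $v$ is an eigenvector of a reflection $\sigma$, then $\sigma T_v\sigma=T_v^{-1}$, so every $T_v^k\sigma$ is a reflection.

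For an integral symmetric matrix $M$ put $\sigma_M=\smat I{-M}0{-I}$. Its fixed set is $\frac12M+iC_n$, and $\sigma_0$ acts as $\tau$. We use Comessatti's classification (see \cite[\S9]{GH}): every reflection of $\Lambda$ is $\Sp(2n,\ZZ)$-conjugate to some $\sigma_M$, and $\sigma_M,\sigma_{M'}$ are conjugate if and only if $M,M'$ define equivalent bilinear forms over $\FF_2$. There are $\lfloor3n/2\rfloor+1$ classes.

\subsection{Notation}\label{subsec-centralizer}
Unless the contrary is stated, $N\ge3$, so that $\Gamma(N)$ is torsion-free. Put $R=\ZZ/N$. For a prime $p\mid N$, the letter $q$ always denotes the largest power of $p$ dividing $N$. Let
\[ S=\{p\mid N:\ q\ge3\}. \]
This set is nonempty and $R^\times=\prod_{p\in S}(\ZZ/q)^\times$. We embed $\GL(n)$ in $\Sp(2n)$ by $A\mapsto\diag(A,\tp A^{-1})$.

Let $G_N=\prod_{p\mid N}G_q$ be the centralizer of $\sigma_0$ in $\Sp(2n,R)$. It acts on $X$ and $V$, commuting with $\tau$, and it is defined by $2B=2C=0$. If $q$ is odd then $G_q=\GL(n,\ZZ/q)$, and $G_2=\Sp(2n,\FF_2)$. If $4\mid q$, the block $A$ defines a split surjection $G_q\to\GL(n,\ZZ/q)$. Its kernel consists of the $2^{n(n+1)}$ matrices $\smat IBCI$ with $B,C$ symmetric and killed by $2$. Taking $\det A$ at each $p\in S$ gives a surjective homomorphism
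\[ \chi:G_N\to R^\times. \]

\begin{lem}\label{lem-generators}
The group $G_q\cap\ker\chi$ is generated by $\SL(n,\ZZ/q)$ together with, if $p=2$, the elements $T_{e_n}^{q/2}$ and $T_{f_n}^{q/2}$.
\end{lem}

\subsection{Proof}
We may assume $p=2$. The conjugates of these two elements by $\SL(n,\ZZ/q)$ generate all $\smat IB0I$ and $\smat I0CI$ with $B,C$ symmetric and killed by $2$. Such matrices generate the kernel described above if $4\mid q$, and they generate $\Sp(2n,\FF_2)$ if $q=2$. \qed

\subsection{Frames}
Let $W\subset\Lambda$ be a primitive isotropic sublattice of rank $r$, and put $\Lambda_W=W^\perp/W$. A \emph{frame} for $W$ over a ring $\mathcal A$ consists of vectors $w_i,w_i^*\in\Lambda\otimes\mathcal A$ ($1\le i\le r$) which satisfy the relations of a symplectic basis, the $w_i$ being a basis of $W\otimes\mathcal A$. The orthogonal complement of the frame is identified with $\Lambda_W\otimes\mathcal A$. Given $\epsilon_i\in\mathcal A$ with $\epsilon_i^2=1$ and an antisymplectic map $\sigma'$ of $\Lambda_W\otimes\mathcal A$, write
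\[ [\epsilon_1,\dots,\epsilon_r]\oplus\sigma' \]
for the antisymplectic map which takes $w_i$ to $\epsilon_iw_i$, takes $w_i^*$ to $-\epsilon_iw_i^*$, and equals $\sigma'$ on the complement.

Let $H_W\subset\Sp(2n)$ be the subgroup which preserves $W$, has determinant $1$ on $W$, and acts trivially on $\Lambda_W$. It acts simply transitively on the frames with a given value of $w_1\wedge\dots\wedge w_r$. It is a semidirect product of $\SL(r)$ and a split unipotent group. Hence $H_W(\ZZ)\to H_W(\ZZ/N)$ is surjective for every $N$, and $H_W(\QQ)$ is dense in $H_W(\mathbb A_f)$. In particular a frame modulo $N$ lifts to an integral frame provided $w_1\wedge\dots\wedge w_r$ is the reduction of a generator of $\bigwedge^rW$.

\begin{lem}\label{lem-split}
Let $\mathcal A$ be a principal ideal domain of characteristic $0$. Let $\sigma$ be a reflection of $\Lambda\otimes\mathcal A$ which preserves $W\otimes\mathcal A$, with $\sigma\equiv I$ modulo $2\mathcal A$. Then $\sigma=[\epsilon_1,\dots,\epsilon_r]\oplus\sigma'$ in some frame, with $\epsilon_i=\pm1$. The order of the signs and the generator $w_1\wedge\dots\wedge w_r$ (for $r>0$) may be prescribed.
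\end{lem}

\subsection{Proof}
The projections $(I\pm\sigma)/2$ split $\Lambda\otimes\mathcal A$ into dual Lagrangians $\Lambda^\pm$, and $W\otimes\mathcal A$ into $W^\pm$. Choose a basis of $\Lambda^+$ adapted to the flag of direct summands $W^+\subset\Lambda^+\cap(W^-)^\perp$, and take the dual basis of $\Lambda^-$. The resulting symplectic basis of eigenvectors contains a basis of $W\otimes\mathcal A$, and so provides a frame. We may permute its pairs, and replace $(w_1,w_1^*)$ by $(aw_1,a^{-1}w_1^*)$ for a unit $a$. \qed

\begin{lem}\label{lem-lift}
Let $c$ be an integral antisymplectic matrix. Suppose that, modulo $N$, it preserves $W$, has determinant $\pm1$ on $W$, and induces the reduction of a reflection $\sigma'$ of $\Lambda_W$. Then some $s\in c\Gamma(N)$ preserves $W$ and induces $\sigma'$.
\end{lem}

\subsection{Proof}
In an integral frame put $s_1=[\pm1,1,\dots,1]\oplus\sigma'$. With the appropriate sign, $cs_1^{-1}$ reduces to an element of $H_W(R)$. Lift this element to $h\in H_W(\ZZ)$ and take $s=hs_1$. \qed

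\section{The variety $\Gamma(N)\backslash\hh_n$}
\subsection{}
As in \cite{GT}, a real principally polarized abelian variety with level $N$ structure carries an antiholomorphic involution $\kappa$ which fixes the origin, reverses the sign of the Riemann form, and has matrix $-\sigma_0$ in the given symplectic basis of the $N$-torsion. Put $\Gamma_M=\{A\in\GL(n,\ZZ):AM\,\tp A\equiv M\pmod2\}$ and
\begin{equation}\label{eqn-lambda}
\lambda=\begin{cases}1&\text{if $N$ is odd,}\\ \prod_{i=1}^n(2^i+1)&\text{if }N\equiv2\pmod4,\\ 2^{n(n+1)/2}&\text{if }4\mid N.\end{cases}
\end{equation}
Let $\varphi$ be Euler's function.

\begin{thm}\label{thm-interior}
For every $N\ge3$, the points of $X_\RR$ correspond bijectively to the isomorphism classes of real principally polarized abelian varieties with level $N$ structure. Moreover:
\begin{enumerate}
\item If $N$ is even, $X_\RR$ is the disjoint union of $2^{n(n+1)/2}\lambda\,\varphi(N)/2$ copies of $Z(N)$.
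\item If $N$ is odd, $X_\RR$ is the disjoint union of $\varphi(N)/2$ copies of $(\Gamma_M\cap\Gamma_\ell(N))\backslash C_n$ for each of the $\lfloor3n/2\rfloor+1$ classes of $M$.
\end{enumerate}
\end{thm}

\subsection{Proof}
A point $Z\in\hh_n$ lies over $X_\RR$ if and only if some $s\in\sigma_0\Gamma(N)$ fixes it. Since $\Gamma(N)$ acts freely, $s$ is unique and is a reflection. Antiholomorphic automorphisms of the polarized abelian variety with periods $(Z,I)$ correspond, by transposing their action on homology, to integral antisymplectic matrices fixing $Z$ \cite[\S6]{GT}. So $\kappa$ exists exactly when $s$ does, and it corresponds to $-s$. Being unique, it is respected by every isomorphism of polarized varieties with level structure. This proves the first statement.

The fixed sets of the reflections in $\sigma_0\Gamma(N)$ are connected and pairwise disjoint, and form a locally finite family. Hence the components of $X_\RR$ correspond to the $\Gamma(N)$-conjugacy classes of these reflections. The component of $\sigma$ is the quotient of its fixed set by its centralizer in $\Gamma(N)$. The classes which are $\Sp(2n,\ZZ)$-conjugate to $\sigma$ form one $G_N$-orbit, with stabilizer the image of the centralizer of $\sigma$ in $\Sp(2n,\ZZ)$.

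If $N$ is even then $\sigma\equiv I\pmod2$, so $\sigma$ is conjugate to $\sigma_0$, whose centralizer is $\GL(n,\ZZ)$. The image of this group has index $\varphi(N)/2$ in $\GL(n,R)$, which has index $2^{n(n+1)/2}\lambda$ in $G_N$ by \S\ref{subsec-centralizer}.

If $N$ is odd, the reflections $\sigma_{NM}\equiv\sigma_0$ represent all the Comessatti classes. The centralizer of $\sigma_{NM}$ consists of the matrices
\[ \begin{pmatrix}A&\frac N2(M\,\tp A^{-1}-AM)\\0&\tp A^{-1}\end{pmatrix},\qquad A\in\Gamma_M. \]
Such a matrix reduces to $A\in\GL(n,R)=G_N$. Since $\Gamma_M\supset\Gamma_\ell(2)$, the image consists of all matrices of determinant $\pm1$, and has index $\varphi(N)/2$. \qed

\section{Baily-Borel compactification}\label{sec-BB}
\subsection{}\label{subsec-satake}
The Satake partial compactification $\overline{\hh}_n$ is the union of the Siegel spaces $F_W$ of the lattices $\Lambda_W$. If $x\in F_W$ we write $W=W_x$ and call the rank of $W$ the \emph{corank} of $x$. A \emph{cusp} is a point of corank $n$. We use these standard properties \cite[\S4]{BB}.
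\begin{enumerate}
\item Rational symplectic and antisymplectic matrices act by homeomorphisms. The stabilizer of $W$ acts on $F_W$ through $\Lambda_W\otimes\QQ$.
\item The closure of $F_W$ is its own Satake partial compactification. If $x\in F_W$ then, in the coordinates given by a rational frame, $\diag(itI_r,x)\to x$ as $t\to\infty$.
\item If $\Gamma$ is arithmetic, each $x$ has a neighborhood $\Omega_0$ such that $W_y\subset W_x$ for $y\in\Omega_0$, and such that every $\gamma\in\Gamma$ with $\gamma\Omega_0\cap\Omega_0\ne\emptyset$ fixes $x$.
\end{enumerate}

In this section only, let $\Gamma=K\cap\Sp(2n,\QQ)$ be any torsion-free congruence subgroup, where $K\subset\Sp(2n,\mathbb A_f)$ is compact and open. Let $c$ be a rational antisymplectic matrix which normalizes $K$, with $c^2\in\Gamma$. It defines a real structure on $X=\Gamma\backslash\hh_n$ and on $V=\Gamma\backslash\overline{\hh}_n$. A point $x\in\overline{\hh}_n$ lies over $V_\RR$ if and only if it is fixed by an element of $c\Gamma$. We then call $x$ \emph{real}.

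\begin{lem}\label{lem-nearby}
Every real point $x$ has a neighborhood $\Omega$ with the following property. If $y\in\Omega$ is fixed by $s\in c\Gamma$, then $W_y\subset W_x$ and $sx=x$.
\end{lem}

\subsection{Proof}
Let $s_0\in c\Gamma$ fix $x$, and put $\Omega=\Omega_0\cap s_0^{-1}\Omega_0$. Then $s_0s\in\Gamma$ takes $y\in\Omega_0$ to $s_0y\in\Omega_0$, so it fixes $x$. \qed

\begin{thm}\label{thm-hasse}
For $x\in F_W$ the following are equivalent.
\begin{enumerate}
\item The image of $x$ lies in $\Xbar$.
\item Some reflection in $c\Gamma$ fixes $x$.
\item There exist a reflection $\sigma'$ of $\Lambda_W\otimes\QQ$ fixing $x$ and an element $(s_p)\in cK$ such that each $s_p$ is a reflection which preserves $W\otimes\QQ_p$ and induces $\sigma'$, and such that the trace of $s_p$ on $W\otimes\QQ_p$ is independent of $p$.
\end{enumerate}
\end{thm}

\subsection{Proof}
An element of $c\Gamma$ with a fixed point in $\hh_n$ is a reflection, so (1) implies (2) by Lemma \ref{lem-nearby}. Given (2), apply Lemma \ref{lem-split} over $\QQ$. The reflection then fixes the points $\diag(itI_r,x)$, which gives (1). Clearly (2) implies (3).

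Assume (3). In an integral frame choose $\sigma=[\pm1,\dots,\pm1]\oplus\sigma'$ with the same trace on $W$ as the $s_p$. Lemma \ref{lem-split} gives $h_p\in H_W(\QQ_p)$ with $s_p=h_p\sigma h_p^{-1}$. For almost all $p$ the lemma applies over $\ZZ_p$, so we may take $(h_p)\in H_W(\mathbb A_f)$. Write $(h_p)=kh$ with $k\in K$ and $h\in H_W(\QQ)$. The reflection $h\sigma h^{-1}=k^{-1}(s_p)k$ is rational and lies in $cK$, hence in $c\Gamma$. It fixes $x$. \qed

\section{Real boundary points}
\subsection{}\label{subsec-defect}
We return to $\Gamma=\Gamma(N)$ and $c=\sigma_0$. Let $x\in F_W$ be fixed by $s\in\sigma_0\Gamma(N)$. The level $N$ subgroup of $\Sp(\Lambda_W)$ acts freely on $F_W$. So $s$ induces a reflection $\sigma_x$ of $\Lambda_W$, which does not depend on the choice of $s$. For $p\in S$ put
\[ b_p(x)=\dim_{\FF_p}\bigl(W/pW\cap(\FF_pf_1+\dots+\FF_pf_n)\bigr),\qquad
\delta_p(x)=b_p(x)-\min_{l\in S}b_l(x). \]
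These numbers depend only on the image of $x$ in $V_\RR$ and are $G_N$-invariant. We call $\delta(x)=(\delta_p(x))_{p\in S}$ the \emph{defect}. Since $q\ge3$, an eigenvector of $\sigma_0$ modulo $q$ with eigenvalue $1$ (resp.\ $-1$) reduces modulo $p$ into the span of the $e_i$ (resp.\ the $f_i$). So if $W/qW$ has a basis of such eigenvectors, then $b_p(x)$ counts those with eigenvalue $-1$.

Let $\mathcal D$ be the set of families $\delta=(\delta_p)_{p\in S}$ of \emph{even} integers with $\min\delta_p=0$ and $\max\delta_p\le n$. Write $|\delta|=\max\delta_p$. The object of this section is the following.

\begin{thm}\label{thm-defect}
The defect is a locally constant function from $V_\RR$ onto $\mathcal D$. Its fiber $V_\RR(\delta)$ is the closure of the set of real points of defect $\delta$ and corank $|\delta|$, and this set is a manifold of dimension $\binom{n-|\delta|+1}2$. In particular $\Xbar=V_\RR(0)$ is open and closed in $V_\RR$.
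\end{thm}

\begin{cor}\label{cor-dense}
Let $n,N\ge1$. Then $V_\RR=\Xbar$ if and only if $n=1$, or $N=p^k$ or $2p^k$ for a prime $p$ and some $k\ge0$.
\end{cor}

The element $s$ may have infinite order. The first step is to replace it by a reflection, one prime at a time.

\begin{lem}\label{lem-local}
For each $p\in S$ there is a reflection $s_p$ of $\Lambda\otimes\ZZ_p$, with $s_p\equiv\sigma_0\pmod q$, such that for every point $y$ fixed by $s$, the map $s_p$ preserves $W_y\otimes\ZZ_p$ and induces $\sigma_y$.
\end{lem}

\subsection{Proof}
We have $s^2=I+2qY$ with $Y$ a matrix over $\ZZ_p$. This is clear for odd $p$. For $p=2$ write $s=\sigma_0+qY'$ and note that $\sigma_0Y'+Y'\sigma_0$ is even. Since $q/2\in p\ZZ_p$, the binomial series
\[ u=\sum_{j\ge0}\binom{2j}j\Bigl(-\frac q2Y\Bigr)^j=(I+2qY)^{-1/2} \]
converges, and $u^2=s^{-2}$. As $\binom{2j}j$ is even for $j\ge1$, we have $u\equiv I\pmod q$.

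The symplectic adjoint $u^*$ commutes with $u$, and its square is $s^2$. So $u^*u$ has square $I$ and is congruent to $I$ modulo $q\ge3$, which forces $u^*u=I$. Thus $u$ is symplectic. It commutes with $s$, so $s_p=su$ is a reflection. If $sy=y$, then $Y$ preserves $W_y\otimes\ZZ_p$ and $W_y^\perp\otimes\ZZ_p$ and vanishes on the quotient. Hence $u$ preserves both and is the identity on the quotient. \qed

\subsection{}
A \emph{local sign} is an element $\epsilon\in R$ which is congruent to $\pm1$ modulo each $q$, the sign being allowed to depend on $q$. A frame for $W_x$ is \emph{adapted} to $x$ if
\begin{equation}\label{eqn-adapted}
\sigma_0\equiv[\epsilon_1,\dots,\epsilon_r]\oplus\sigma_x\pmod N
\end{equation}
for some local signs $\epsilon_i$.

\begin{prop}\label{prop-frame}
Let $x$ be real of corank $r$. Let $\epsilon_1,\dots,\epsilon_r$ be any local signs of which, for each $p\in S$, exactly $b_p(x)$ are $-1$ modulo $q$. Then \eqref{eqn-adapted} holds in some integral frame. Moreover $\prod\epsilon_i=\pm1$ in $R$, and $\delta(x)\in\mathcal D$.
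\end{prop}

\subsection{Proof}
Fix a generator of $\bigwedge^rW$. For $p\in S$, Lemma \ref{lem-split} applied to $s_p$ gives a frame with this generator in which \eqref{eqn-adapted} holds modulo $q$; the number of minus signs is $b_p(x)$ by \S\ref{subsec-defect}. If $q=2$, any frame will do, since both sides are the identity modulo $2$. Combine these frames into one over $R$, and lift it to $\ZZ$. Finally $\prod\epsilon_i\equiv\det(s|W)=\pm1$, so all the $b_p(x)$ have the same parity. \qed

\subsection{Proof of Theorem \ref{thm-defect}}\label{pf-defect}
Let $y$ be a real point near $x$, fixed by $s$. By Lemma \ref{lem-nearby}, $s$ fixes $x$ and $W_y\subset W_x$. The integers $b_p(x)$ and $b_p(y)$ are the ranks of the $(-1)$-eigenspaces of $s_p$ on $W_x\otimes\ZZ_p$ and $W_y\otimes\ZZ_p$. Their difference is the rank of the $(-1)$-eigenspace of $\sigma_y$ on $W_x/W_y$, which is independent of $p$. Hence $\delta(x)=\delta(y)$.

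Let $\delta\in\mathcal D$. Define local signs $\epsilon_1,\dots,\epsilon_n$ by $\epsilon_i\equiv-1\pmod q$ if $i\le\delta_p$, and $\epsilon_i\equiv1\pmod q$ otherwise. Their product is $1$, and $\epsilon_i=1$ for $i>|\delta|$. Since $\SL(2,\ZZ)\to\SL(2,R)$ is surjective, each plane $\ZZ e_i+\ZZ f_i$ has a symplectic basis $(w_i,w_i^*)$ congruent modulo $q$ to $(e_i,f_i)$ or $(f_i,-e_i)$, according as $\epsilon_i\equiv1$ or $-1$, for each $p\in S$. Then $\sigma_0\equiv[\epsilon_1,\dots,\epsilon_n]$. By Lemma \ref{lem-lift} the $w_i$ span a real cusp, and its defect is $\delta$.

Now let $x$ be any real point of defect $\delta$ and corank $r$. Keep $\epsilon_1,\dots,\epsilon_{|\delta|}$ as above. Since $|\delta|+\min b_p(x)\le r$, we may follow them by $\min b_p(x)$ signs equal to $-1$, and then by signs equal to $1$, to obtain $r$ local signs satisfying the hypothesis of Proposition \ref{prop-frame}. In the resulting frame, let $W'$ be spanned by $w_1,\dots,w_{|\delta|}$. Then
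\[ \sigma'=[\epsilon_{|\delta|+1},\dots,\epsilon_r]\oplus\sigma_x \]
is an integral reflection of $\Lambda_{W'}$. By Lemma \ref{lem-lift} its fixed points $\diag(itI,x)\in F_{W'}$ are real. They have corank $|\delta|$ and defect $\delta$, and they converge to $x$.

Finally, the strata of corank $|\delta|$ are smooth of complex dimension $\binom{n-|\delta|+1}2$, and the points of defect $\delta$ form an open subset of their real locus. \qed

\subsection{Proof of Corollary \ref{cor-dense}}
For $N\ge3$ we have $\mathcal D=\{0\}$ if and only if $n=1$ or $S$ has one element. For $N\le2$, let $x$ be fixed by $s\in\sigma_0\Gamma(N)$, and let $s'$ be the induced map of $\Lambda_W$. In any integral frame, $[1,\dots,1]\oplus s'$ is antisymplectic and congruent to $I$ modulo $N$, so it lies in $\sigma_0\Gamma(N)$. It fixes the points $\diag(itI_r,x)$. \qed

\section{The determinant of a real point}
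\subsection{}\label{subsec-det}
Let $\OO=\ZZ$ if $N$ is even and $\OO=\ZZ[\frac12]$ if $N$ is odd, so that $U_N$ is the quotient of $R^\times$ by the image of $\OO^\times$. Let $x\in F_W$ be real of corank $r$. In both cases $\sigma_x\equiv I$ modulo $2\OO$. So $\Lambda_W\otimes\OO$ has a symplectic basis $v_i,v_i^*$ ($r<i\le n$) with $\sigma_xv_i=v_i$ and $\sigma_xv_i^*=-v_i^*$. Choose a frame over $\OO$ adapted to $x$, and regard this basis as lying in its orthogonal complement. For $p\in S$ and $i\le r$ put
\[ (v_i,v_i^*)=\begin{cases}(w_i,w_i^*)&\text{if }\epsilon_i\equiv1\pmod q,\\(w_i^*,-w_i)&\text{if }\epsilon_i\equiv-1\pmod q.\end{cases}\]
Modulo $q$, the map $g_q:e_i\mapsto v_i,\ f_i\mapsto v_i^*$ belongs to $G_q$. The units
\begin{equation}\label{eqn-d}
\chi(g_q)=\det\bigl(\langle v_i,f_j\rangle\bigr)\in(\ZZ/q)^\times
\end{equation}
together define an element $d(x)\in R^\times$.

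\begin{prop}\label{prop-det}
This construction gives well defined, locally constant, surjective maps
\[ d:X_\RR\to U_N\qquad\text{and}\qquad d:V_\RR(\delta)\to U_N/U_N^2\quad(\delta\in\mathcal D), \]
which satisfy $d(gx)=\chi(g)d(x)$ for $g\in G_N$.
\end{prop}

\subsection{Proof}
Changing the basis of $\Lambda_W\otimes\OO$ multiplies $d(x)$ by an element of $\OO^\times$. If $r=0$ there is no other choice. If $r>0$, consider a second adapted frame, with $w_1'\wedge\dots\wedge w_r'=a\,w_1\wedge\dots\wedge w_r$ and $a\in\OO^\times$, and let $d'$ be the value it gives. We claim that $ad'/d$ is a square modulo each $q$.

Fix $p\in S$. Permuting the pairs of a frame multiplies $a$ and $d'/d$ by the same sign. So we may assume that in both frames the last $b_p(x)$ signs are $-1$ modulo $q$. Let $h$ be the symplectic map which takes the first frame to the second and is trivial on $\Lambda_W$. Modulo $q$ it commutes with $\sigma_0$, and $d'/d=\chi(h)=\chi(g_q^{-1}hg_q)$. This is the determinant of the block of $h$ belonging to $v_1,\dots,v_n$.

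Let $P$ be the matrix of $h$ on $W$, so that $\det P=a$, and divide it into blocks according to the signs. Since $h$ preserves $W\subset W^\perp$, the block in question is itself block triangular, with diagonal blocks $P_{++}$, $I$ and $(\tp P^{-1})_{--}$. Jacobi's formula for the minors of an inverse gives
\[ d'/d=\det P_{++}\cdot\det\bigl((P^{-1})_{--}\bigr)=(\det P_{++})^2/a, \]
which proves the claim.

If $g\in\Sp(2n,\ZZ)$ reduces into $G_N$, it carries the choices made for $x$ to choices for $gx$. So $d$ is $\Gamma(N)$-invariant and $d(gx)=\chi(g)d(x)$. Surjectivity follows.

Let $y$ be a real point near $x$. By Lemma \ref{lem-nearby}, $\sigma_y$ preserves $W_x/W_y$ and induces $\sigma_x$. Apply Lemma \ref{lem-split} to $\sigma_y$ over $\OO$. It extends a frame adapted to $y$ to a frame adapted to $x$, in which the new signs are $\pm1$ in $\OO$. The same vectors $v_1,\dots,v_n$ then compute $d(x)$ and $d(y)$. \qed

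\section{Smooth compactifications}
\subsection{}
Let $\widetilde X$ be any smooth projective variety over $\RR$ which contains $X$ as a dense open subvariety. Then $X_\RR$ is dense in the manifold $\widetilde X_\RR$.

\begin{thm}\label{thm-smooth}
For all $n\ge1$ and $N\ge3$, the map $d$ induces a bijection $\pi_0(\widetilde X_\RR)\cong U_N$.
\end{thm}

Let $\Delta^*$ be the punctured unit disc. Say that two components of $X_\RR$, or the corresponding reflections, are \emph{linked} if they contain the images of $(0,1)$ and $(-1,0)$ under a holomorphic map $f:\Delta^*\to X$ with $f(\bar t)=\tau f(t)$. This relation is $G_N$-invariant.

\begin{lem}\label{lem-link}
{\rm (A)} Linked components have the same value of $d$ in $U_N$.

{\rm (B)} If $v\in\Lambda$ is an eigenvector of a reflection $\sigma\in\sigma_0\Gamma(N)$, then $\sigma$ and $T_v^N\sigma$ are linked.
\end{lem}

\subsection{Proof}
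For (A), lift $f(e^{2\pi iz})$ to a map $\psi:\hh_1\to\hh_n$. There are $T\in\Gamma(N)$ and $\sigma\in\sigma_0\Gamma(N)$ with
\begin{equation}\label{eqn-disc}
\psi(z+1)=T\psi(z),\qquad\psi(-\bar z)=\sigma\psi(z).
\end{equation}
The images of the lines $\operatorname{Re}z=0$ and $\operatorname{Re}z=\frac12$ are fixed by $\sigma$ and $T\sigma$, so these are the reflections of the two components. The monodromy theorem in weight one \cite[Theorem 6.1]{Schmid} says that $(T^k-I)^2=0$ for some $k\ge1$. A root of unity which is congruent to $1$ modulo $N\ge3$ equals $1$. Therefore $T=I+N\nu$ with $\nu$ integral and $\nu^2=0$.

From $(T\sigma)^2=I$ we get $\sigma\nu=-\nu\sigma$. Hence $T\sigma=h\sigma h^{-1}$, where $h=I+\frac N2\nu$ is invertible over $\OO$. If the $v_i$ form an $\OO$-basis of the vectors fixed by $\sigma$, then the $v_i+\frac N2\nu v_i$ do so for $T\sigma$. For odd $q$ these bases are congruent modulo $q$. For $4\mid q$, the relation $\sigma\nu v_i=-\nu v_i$ shows that $\langle\nu v_i,f_j\rangle$ is even. In both cases \eqref{eqn-d} is unchanged.

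For (B), choose symplectic coordinates in which $T_v$ is translation by a positive semidefinite matrix $E$. Let $Z_0$ be fixed by $\sigma$ and put $\psi(z)=Z_0+zNE$. Then \eqref{eqn-disc} holds with $T=T_v^N$. Indeed the second equation holds for real $z$, because $\sigma$ inverts the one-parameter group of $T_v$, and it follows for all $z$ by analytic continuation. \qed

\subsection{Proof of Theorem \ref{thm-smooth}}
By Borel's extension theorem \cite{Borel}, a holomorphic map $\Delta^*\to X$ extends to a map of the disc into $V$. It therefore also extends to a map into the projective variety $\widetilde X$. So linked components lie in the same component of $\widetilde X_\RR$. Conversely, two points of $X_\RR$ in the same component of $\widetilde X_\RR$ are joined by a piecewise real analytic path with corners in $X_\RR$. This path meets the boundary finitely often, and complexifying it near each such point gives a link. Thus $\pi_0(\widetilde X_\RR)$ is the set of classes for the equivalence relation generated by linking. By Lemma \ref{lem-link}(A), $d$ maps this set onto $U_N$.

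Every integral symmetric matrix is an integral combination of matrices $v\,\tp v$. So Lemma \ref{lem-link}(B), applied to vectors $v$ in the span of the $e_i$, shows that every $\sigma_{NM}$ is equivalent to $\sigma_0$. By the proof of Theorem \ref{thm-interior}, $G_N$ then acts transitively on the classes. It remains to show that the stabilizer $J$ of the class of $\sigma_0$ contains $\chi^{-1}(\OO^\times)$.

The group $J$ contains the image of $\GL(n,\ZZ)$. If $N$ is even it also contains $T_v^{N/2}$ for $v=e_n,f_n$, since this element conjugates $\sigma_0$ to $T_v^N\sigma_0$. By Lemma \ref{lem-generators}, $J\supset\chi^{-1}(\pm1)$ for every $N$.

If $N$ is odd, the reflection $T_{e_n}^N\sigma_0$ negates the primitive vector $v=Ne_n+2f_n$. So $\sigma=T_v^NT_{e_n}^N\sigma_0$ is equivalent to $\sigma_0$. It also negates $v$, and it is the identity modulo $2$ because $v\equiv e_n$. Hence $\sigma=g\sigma_0g^{-1}$ for an element $g\in\SL(2,\ZZ)$, acting on the last plane, with $gf_n=v$. Then $g\in J$ and $\chi(g)=2^{-1}$. \qed

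\section{Connected components of $V_\RR$}
\subsection{}
Put $N'=N/\gcd(2,N)$. Its prime divisors are the elements of $S$. Let $\binom nb_p$ denote the number of $b$-dimensional subspaces of $\FF_p^n$, and let $\lambda$ be as in \eqref{eqn-lambda}.

\begin{thm}\label{thm-components}
Let $n\ge2$, $N\ge3$ and $\delta\in\mathcal D$.
\begin{enumerate}
\item If $|\delta|<n$ then $d$ induces a bijection $\pi_0(V_\RR(\delta))\cong U_N/U_N^2$. In particular $\pi_0(\Xbar)\cong U_N/U_N^2$.
\item If $|\delta|=n$ then $V_\RR(\delta)$ is a finite set of cardinality
\[ \frac{\varphi(N)}2\,\lambda\prod_{p^k\parallel N'}p^{(k-1)\delta_p(n-\delta_p)}\binom n{\delta_p}_p. \]
\end{enumerate}
\end{thm}

With $a=\lceil n/2\rceil$, there are $a^{|S|}-(a-1)^{|S|}$ defects of the first kind. Those of the second kind occur only for even $n$, and they account for all the isolated points of $V_\RR$. If $N$ is an odd prime, the theorem says that $V_\RR$ has two components when $N\equiv1\pmod8$ and is connected otherwise.

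\begin{lem}\label{lem-transitive}
Every component of $V_\RR(\delta)$ contains a cusp with $b_p=\delta_p$ for all $p\in S$, and $G_N$ acts transitively on these cusps.
\end{lem}

\subsection{Proof}\label{pf-transitive}
If $x\in F_W$ is real, so is every fixed point of $\sigma_x$ in $F_W$. By \S\ref{subsec-reflections} this fixed set is connected and has a cusp in its closure. So each component contains a cusp.

Suppose a real cusp has an adapted integral frame with $\epsilon_n=\pm1$ in $R$. Let $W$ be spanned by $w_1,\dots,w_{n-1}$. By Lemma \ref{lem-lift}, the imaginary axis of $F_W\cong\hh_1$ consists of real points. It joins the cusps of the Lagrangians
\begin{equation}\label{eqn-arc}
L=W+\ZZ w_n\qquad\text{and}\qquad L'=W+\ZZ w_n^*.
\end{equation}
If all $b_p$ are positive, Proposition \ref{prop-frame} allows $\epsilon_n=-1$, and passing from $L$ to $L'$ lowers every $b_p$ by one. Repeating this step gives $b_p=\delta_p$.

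Two cusps with the same $b_p$ have adapted integral frames with the same local signs. The element of $\Sp(2n,\ZZ)$ taking one frame to the other commutes with $\sigma_0$ modulo $N$. \qed

\subsection{Proof of Theorem \ref{thm-components}}
For (1), choose a cusp as in Lemma \ref{lem-transitive}, and let $J\subset G_N$ be the stabilizer of its component. By that lemma and Proposition \ref{prop-det}, it suffices to show that $J\supset\ker\chi$ and that $\chi(J)$ contains the squares and the image of $\OO^\times$.

Since $|\delta|<n$, the cusp has an adapted integral frame with $\epsilon_n=1$. So the component contains both cusps \eqref{eqn-arc}. An element of $H_L(R)$ lifts to $H_L(\ZZ)$, and so fixes the cusp of $L$. Hence for each $q$ the group $J$ contains $G_q\cap H_L(\ZZ/q)$, and similarly $G_q\cap H_{L'}(\ZZ/q)$.

Fix $q$ and use the basis $v_i,v_i^*$ of \S\ref{subsec-det}; if $q=2$, use $w_i,w_i^*$. Then $v_n\in L$ and $v_n^*\in L'$. The copy of $\SL(n,\ZZ/q)$ attached to this basis is generated by the elementary matrices in positions $(i,n)$ and $(n,i)$. These are the maps
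\[ z\mapsto z+\langle z,u'\rangle u+\langle z,u\rangle u',\qquad(u,u')=(v_n,v_i^*)\text{ or }(v_n^*,v_i),\quad i<n. \]
Such a map preserves every Lagrangian containing $u$, and has determinant $1$ on it. So it lies in $J$. If $p=2$, the same holds for $T_{v_n}^{q/2}$ and $T_{v_n^*}^{q/2}$. Lemma \ref{lem-generators} now gives $J\supset\ker\chi$.

For $a\in(\ZZ/q)^\times$, consider the element of $G_q$ which multiplies $v_1,v_n$ by $a$, multiplies $v_1^*,v_n^*$ by $a^{-1}$, and fixes the other basis vectors. Here we use $n\ge2$. It multiplies $w_1$ by $a^{\pm1}$, so it has determinant $1$ on one of $L,L'$. Thus it lies in $J$, and $a^2\in\chi(J)$.

Finally, the closure of $F_W$ gives a continuous map from the compact modular curve of level $N$ to $V$. This map is equivariant for $\SL(2,R)$ acting on the plane of $w_n,w_n^*$, and by Lemma \ref{lem-lift} it takes real points to real points. The group $G_N$ of the curve embeds in our $G_N$ compatibly with $\chi$. By Theorem \ref{thm-smooth} for $n=1$, the stabilizer of the real component of the curve containing the imaginary axis has the same image in $R^\times$ as $\OO^\times$. This stabilizer lies in $J$, which completes the proof of (1).

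For (2), every point of $V_\RR(\delta)$ is a cusp. The image in $\Sp(2n,R)$ of the integral stabilizer of a Lagrangian consists of the elements which preserve it with determinant $\pm1$. So there are $\varphi(N)/2$ cusps over each Lagrangian direct summand $\bar L\subset\Lambda/N\Lambda$. By Lemma \ref{lem-lift} they are real exactly when $\sigma_0$ preserves $\bar L$ with determinant $\pm1$.

Write $\sigma_0=I-2\pi$, where $\pi$ is the projection to the span of the $f_i$. Then $\sigma_0$ preserves $\bar L$ if and only if $\pi$ preserves the reduction of $\bar L$ modulo $N'$. This means that the reduction is the sum of a direct summand $P$ of the span of the $f_i$ and of its annihilator in the span of the $e_i$. Bases of these two summands lift to a basis of $\bar L$ modulo $q$ consisting of eigenvectors of $\sigma_0$ with eigenvalues $-1$ and $1$. Since $|\delta|=n$, defect $\delta$ means that $P$ has rank $\delta_p$ at $p$, and then the determinant is $1$ because $\delta_p$ is even. The product in the formula counts these $P$. Each Lagrangian modulo $N'$ has $\lambda$ lifts modulo $N$. \qed

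\section{Other real structures}\label{sec-other}
\subsection{}
When $N$ is even, $X_\RR$ parametrizes only abelian varieties whose $2$-torsion points are all real. The other topological types appear when $\sigma_0$ is replaced by $c=\sigma_M$. In this section real points are taken with respect to $c$, and $\rho$ is the rank of $M$ modulo $2$. Up to isomorphism this real structure depends only on the Comessatti class of $M$.

\begin{thm}
Let $n\ge2$ and $N\ge3$. Then $V_\RR=\Xbar$ in exactly the following cases, where $p$ denotes an odd prime:
\[ N=p^k;\qquad N=2p^k\text{ and }\rho\le1;\qquad N=2^k\text{ and }\rho=0. \]
\end{thm}

\begin{lem}\label{lem-corankone}
Let $W=\ZZ w$ be primitive, with $cw\equiv w\pmod N$. Let $\sigma'$ be a reflection of $\Lambda_W$ which agrees modulo $N$ with the map induced by $c$. Suppose that $\sigma'$ fixes the class of a vector $z\in W^\perp$ with $cz\not\equiv z\pmod N$. Then the fixed points of $\sigma'$ in $F_W$ lie over $V_\RR-\Xbar$.
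\end{lem}

\subsection{Proof}
They are real by Lemma \ref{lem-lift}. Suppose a reflection $\sigma\in c\Gamma(N)$ fixes one of them. As in \S\ref{subsec-defect} it induces $\sigma'$, so $\sigma z=z+aw$ for some integer $a$. Also $\sigma w=w$, since $N\ge3$. Then $\sigma^2=I$ forces $a=0$, contrary to $cz\not\equiv z$. Now apply Theorem \ref{thm-hasse}. \qed

\subsection{Proof of the theorem}
If $N$ is odd or $\rho=0$, then $c$ is conjugate to $\sigma_0$ under $\Sp(2n,R)$ and Corollary \ref{cor-dense} applies. So let $N=2m$ and $\rho\ge1$.

Suppose $\rho\ge2$. The function $u\mapsto\tp uMu$ is linear on $\FF_2^n$, so it vanishes at some $u$ with $Mu\ne0$. We may therefore assume that the second column of $M$ is $\tp(1,0,\dots,0)$, that is, $cf_2=-f_2-e_1$. Take $w=e_1$, let $c'$ be the reflection of $\Lambda_W$ induced by $c$, and put $\sigma'=T_{f_2}^{-N}c'=T_{f_2}^{-m}c'T_{f_2}^m$. It fixes the class of $z=e_2+mf_2$, while $cz\equiv z+me_1\pmod N$. So Lemma \ref{lem-corankone} applies.

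Suppose $\rho=1$ and $m$ is even. We may take $M=\diag(1,0,\dots,0)$. Put $w=e_1+mf_2$ and $z=e_2+mf_1$. The classes of $z,f_2$ and of $e_i,f_i$ ($i\ge3$) form a symplectic basis of $\Lambda_W$. Modulo $N$ we have $cw\equiv w$ and $cz\equiv z+mw$. So Lemma \ref{lem-corankone} applies with $\sigma'=\diag(I,-I)$ in this basis.

Suppose finally that $\rho=1$ and $m$ is odd. Take $M=\diag(m,0,\dots,0)$, so that $c\equiv\sigma_0\pmod m$ and $c\equiv T_{e_1}\pmod2$. If $m$ is not a prime power, choose a Lagrangian which is spanned by the $e_i$ modulo $2$, and which agrees modulo $m$ with one of nonzero defect constructed in \S\ref{pf-defect}. Its cusp is real by Lemma \ref{lem-lift}. No reflection in $c\Gamma(N)$ preserves this Lagrangian, since its $(-1)$-eigenspace there would have two different ranks. Hence $V_\RR\ne\Xbar$.

If $m=p^k$, let $x\in F_W$ be real. We verify condition (3) of Theorem \ref{thm-hasse} with $\sigma'=\sigma_x$. Lemma \ref{lem-local} at level $m$ provides $s_p$. Choose signs $\epsilon_i=\pm1$ whose sum is the trace of $s_p$ on $W$. Since $T_{e_1}$ preserves the isotropic space $W/2W$, the vector $e_1$ is orthogonal to $W$ modulo $2$. So there is an integral frame such that, modulo $2$, either $e_1=w_1$ or $e_1$ is orthogonal to the frame. Put $\sigma=[\epsilon_1,\dots,\epsilon_r]\oplus\sigma_x$. At all primes other than $p$, use the reflection $T_{w_1}\sigma$ in the first case and $\sigma$ in the second. This reflection is congruent to $c$ modulo $2$, induces $\sigma_x$, and has the required trace on $W$. So $x$ lies over $\Xbar$. \qed

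\end{document}
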